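\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\ze}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\spn}{span}
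\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Nonholonomic Constraints beyond Mechanical Lagrangians]
{Nonholonomic Constraints beyond Lagrangians of Mechanical Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{General algebroids, quasi-Lie algebroids, nonholonomic mechanics,
Tulczyjew differential, nonholonomic bracket, Randers and Kropina Lagrangians.}
\subjclass[2020]{70F25, 53D17, 70G45, 70H03, 53B40}

\begin{abstract}
Grabowski, de Le\'on, Marrero and Mart\'{\i}n de Diego showed that a
nonholonomic system with a Lagrangian of mechanical type is an unconstrained
system on an algebroid carried by the constraint $D$. We remove the hypothesis
on the Lagrangian by enlarging the algebroid, and we determine exactly when no
enlargement is needed. For a regular Lagrangian in dimension at least three,
all constraints of a given rank greater than one and less than the dimension
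carry a suitable quasi-Lie algebroid if and only if the Lagrangian is, locally
in each fibre, a function of a quadratic form. If brackets affine in the
momenta are allowed, precisely two families occur, modelled on the Randers and
Kropina metrics. We also prove that every quasi-Lie algebroid is a
nonholonomic reduction of a Lie algebroid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lagrangian mechanics needs much less structure than a tangent bundle provides.
A vector bundle $E$ with a bracket obeying the Leibniz rules, i.e.\ an
\emph{algebroid} \cite{GU}, is enough to attach to every Lagrangian $L$ a
Tulczyjew differential $\Lambda_L\colon E\to\sT E^*$, and with it a phase
dynamics and Euler-Lagrange equations \cite{GGU,GG1}. The Jacobi identity is
not used.

A strong reason for working in this generality was found by Grabowski,
de Le\'on, Marrero and Mart\'{\i}n de Diego \cite[Theorem 5.1]{GLMM} (see also
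\cite{LMM}). If $L$ is of mechanical type and $D\subset E$ is a linear
constraint, then the orthogonal projection of the bracket makes $D$ an
algebroid, and the nonholonomic equations become the unconstrained
Euler-Lagrange equations of $l=L_{|D}$. Garc\'{\i}a-Naranjo, Marrero,
Mart\'{\i}n de Diego and Petit Vald\'es \cite{GMMP} later allowed a term linear
in the velocities, at the price of a bracket which is affine in the momenta.
For more general Lagrangians other structures have been used: the bracket of
van der Schaft and Maschke \cite{SM}, which is in general nonlinear in the
momenta, or the Dirac algebroids of Grabowska and Grabowski \cite{GG2}, in
which maps are replaced by relations. The constructions of \cite{GLMM},
\cite{GMMP} and \cite{GG2} are compared in \cite{GBMS}, where the restriction
of the first two to special Lagrangians is stressed. To our knowledge, it has
not been determined how far this restriction is necessary.

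We answer this question in two ways. First, if the algebroid may be larger than
$D$, then no restriction is necessary. There is an algebroid $\widehat E$,
independent of $L$ and quasi-Lie whenever $E$ is, on which the nonholonomic
equations of \emph{every} Lagrangian become unconstrained Euler-Lagrange
equations of a singular Lagrangian, with a one-to-one correspondence of
solutions.

Second, and this is our main result, we find all regular Lagrangians for which
one can stay on $D$. Locally in each fibre they are
\[
F\big(G(y,y)\big)+\eta(y)\qquad\text{and}\qquad
\frac{G(y,y)}{2\,\theta(y)}+F\big(\theta(y)\big),
\]
where $G$ is a symmetric bilinear form, $\eta$ and $\theta$ are covectors and
$F$ is a function of one variable, all depending on the base point. We say that
they are of \emph{quadric type}, and we call those of the first kind with
$\eta=0$ \emph{radial}. Schematically,
\[
\begin{array}{rcl}
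L\ \text{radial}&\Longleftrightarrow&\text{quasi-Lie algebroid on every } D,\\
L\ \text{of quadric type}&\Longleftrightarrow&
 \text{affine skew bracket on every } D^*,\\
L\ \text{arbitrary}&\Longrightarrow&\text{quasi-Lie algebroid }\widehat E .
\end{array}
\]
The implications from left to right in the first two lines extend the
constructions of \cite{GLMM} and \cite{GMMP}, for instance to relativistic
particles, and they are elementary. The work lies in the converses, because the
unknown bracket on $D$ need not come from any projection. The converses require
no convexity, and it suffices to test the small perturbations of one constraint
through each point. For convex superlinear Lagrangians on $\sT M$ we show in
addition that algebroids which are not skew-symmetric give nothing new.

These converses have relatives in convex and Finsler geometry. For convex
Lagrangians and projected brackets, the first line is essentially the
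Blaschke-Kakutani characterization of ellipsoids \cite{Ka}. The tensor identity
through which we pass is a non-homogeneous analogue of $C$-reducibility, which
by the theorem of Matsumoto and H\=oj\=o \cite{MH} singles out the Randers and
Kropina metrics. In the non-skew case we meet the infinitesimal form, found in
\cite{IMN}, of Banach's isometric subspace problem, whose remaining real cases
are settled in the preprint \cite{LY}. Our proofs use none of these results.

Section 2 fixes the notation, and the algebroid $\widehat E$ is built in
Section 3. In Section 4 we answer the question, raised in \cite{GLMM}, of which
quasi-Lie algebroids are nonholonomic reductions of Lie algebroids: all of them
are. Section 5 contains the classification. The examples of Section 6 include a
Suslov problem which cannot be put on a quasi-Lie algebroid on $D$ even after a
change of Lagrangian.

\section{Free and constrained dynamics on algebroids}

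We follow \cite{GU,GGU,GLMM}. Manifolds are smooth and second countable, and
repeated indices are summed. An \emph{algebroid} structure $\ze$ on a vector
bundle $\tau\colon E\to M$ of rank $n$ consists of a bilinear bracket of
sections and two anchors $\rho,\sigma\colon E\to\sT M$ such that
\begin{equation}\label{leibniz}
[fX,gY]=f\rho(X)(g)\,Y-g\,\sigma(Y)(f)\,X+fg\,[X,Y].
\end{equation}
It is \emph{quasi-Lie} if the bracket is skew-symmetric, which forces
$\sigma=\rho$. It is \emph{almost Lie} if moreover
$\rho[X,Y]=[\rho X,\rho Y]$. A local frame $(e_A)$ gives coordinates
$(x^i,y^A)$ on $E$, coordinates $(x^i,\xi_A)$ on $E^*$, and structure functions
$\rho^i_A$, $\sigma^i_A$, $\cC^C_{AB}$, where $[e_A,e_B]=\cC^C_{AB}e_C$.

A \emph{Lagrangian} is a smooth function $L$ on an open set $U\subset E$. Its
fibre derivative is the Legendre map $\lambda_L\colon U\to E^*$. It is
\emph{regular} if its fibre Hessian $g_y$ is non-degenerate for all $y\in U$.
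The \emph{Tulczyjew differential} $\Lambda_L\colon U\to\sT E^*$ is given by
\begin{equation}\label{free}
\xi_B=\pd{L}{y^B},\qquad \dot x^i=\rho^i_Ay^A,\qquad
\dot\xi_B=\cC^C_{AB}\,y^A\pd{L}{y^C}+\sigma^i_B\pd{L}{x^i}.
\end{equation}
A smooth curve $\gamma$ in $U$ solves the \emph{Euler-Lagrange equations} if
the velocity of $\lambda_L\circ\gamma$ is $\Lambda_L\circ\gamma$.

By a \emph{constraint} we mean a subbundle $D\subset E$ of rank $k\ge1$ over a
submanifold $D_M\subset M$ which is strongly admissible in the sense of
\cite{GLMM}, i.e.\ $\rho(D)$ and $\sigma(D)$ lie in $\sT D_M$. By
\eqref{leibniz}, the bracket of two sections of $D$ is then a well-defined
section of $E_{|D_M}$. Take a frame $(e_a,e_\alpha)$ of $E_{|D_M}$ in which the
$e_a$ span $D$, let $(x^i)$ be coordinates on $D_M$, and put $l=L_{|D\cap U}$.
The \emph{constrained Tulczyjew differential}
$\Lambda^D_L\colon D\cap U\to\sT D^*$ is
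\begin{equation}\label{nh}
\xi_b=\pd{l}{y^b},\qquad \dot x^i=\rho^i_ay^a,\qquad
\dot\xi_b=\cC^c_{ab}\,y^a\pd{l}{y^c}+\cC^\alpha_{ab}\,y^a\pd{L}{y^\alpha}
+\sigma^i_b\pd{l}{x^i}.
\end{equation}
A smooth curve $\gamma$ in $D\cap U$ solves the \emph{nonholonomic equations}
if the velocity of $\lambda_l\circ\gamma$ is $\Lambda_L^D\circ\gamma$. A
complement $D^\perp$ of $D$ in $E_{|D_M}$, with projection $P$ onto $D$,
defines the \emph{nonholonomic reduction} $\ze_P$. This is the algebroid
structure on $D$ with the bracket $P[X,Y]$ and the restricted anchors.

To include the brackets of \cite{GMMP}, we call \emph{gyroscopic structure} on
$D$ a pair $(\ze',\cB)$, where $\ze'$ is an algebroid structure on $D$ and
$\cB$ is a section of $D^*\otimes D^*$. It represents the affine bracket on
$D^*$ with $\{\xi_a,\xi_b\}=\cC'^c_{ab}\xi_c+\cB_{ab}$. Its Tulczyjew
differential $\Lambda_l$ is that of $\ze'$, with $\cB_{ab}y^a$ added to
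$\dot\xi_b$. The structure is \emph{skew} if $\ze'$ is quasi-Lie and $\cB$ is
skew-symmetric.

We say that $(\ze',\cB)$ \emph{generates the nonholonomic dynamics} if
$\Lambda_l=\Lambda^D_L$. For regular $l$ a solution passes through every point,
so this just means that the two systems of equations have the same solutions.
The computation underlying \cite{GLMM} and \cite{GMMP} can be stated as
follows.

\begin{proposition}\label{basic}
Suppose that there are a complement $D^\perp$ and a section $\eta^\perp$ of
$(D^\perp)^*$ such that $\lambda_L(y)_{|D^\perp}=\eta^\perp(\tau(y))$ for all
$y\in D\cap U$. Then $(\ze_P,\cB)$, where
\[
\cB(X,Y)=\langle\eta^\perp,[X,Y]-P[X,Y]\rangle,
\]
generates the nonholonomic dynamics.
\end{proposition}

\begin{proof}
By \eqref{leibniz}, $\cB$ is a tensor. If the $e_\alpha$ span $D^\perp$, the
middle term of $\dot\xi_b$ in \eqref{nh} equals
$\cC^\alpha_{ab}\eta^\perp_\alpha y^a=\cB_{ab}y^a$.
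\end{proof}

\section{Nonholonomic mechanics with arbitrary Lagrangians}

Adding multipliers to the Lagrangian produces the vakonomic equations rather
than the nonholonomic ones. We shall put the multipliers into the bracket
instead.

Let $D$ be a constraint in an algebroid $E$. We first give $E_{|D_M}$ an
algebroid structure over $D_M$ whose bracket and anchors agree with the
original ones on sections of $D$. If $D_M=M$, we keep $\ze$. Otherwise we
choose a complement of $D$ with a linear connection $\nabla$, let the anchors
vanish on the complement, and put
\[
[X+Z,X'+Z']=[X,X']+\nabla_{\rho X}Z'-\nabla_{\sigma X'}Z
\]
for sections $X,X'$ of $D$ and $Z,Z'$ of the complement.

Let $D^0\subset E^*_{|D_M}$ be the annihilator of $D$, with a linear connection
again denoted by $\nabla$. On
\[
\widehat E=E_{|D_M}\oplus D^0\oplus(D_M\times\R^2)
\]
define the bracket of $(X,\mu,u,v)$ and $(X',\mu',u',v')$ to be
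$([X,X'],\mu'',u'',v'')$, where
\begin{align*}
\mu''&=\nabla_{\rho X}\mu'-\nabla_{\sigma X'}\mu,\\
u''&=\rho(X)u'-\sigma(X')u+\langle\mu,X'\rangle-\langle\mu',X\rangle+uv'-vu',\\
v''&=\rho(X)v'-\sigma(X')v .
\end{align*}
This satisfies \eqref{leibniz} with the anchors of the first component. It is
quasi-Lie if $E$ is, and it is almost Lie if $E$ is almost Lie and $D_M=M$.

\begin{theorem}\label{universal}
Let $L$ be any Lagrangian on $E$, regular or not, and put
\[
\widehat L(y,\mu,u,v)=L(y)+u.
\]
The projection $\widehat E\to E$ maps the solutions of the unconstrained
Euler-Lagrange equations of $\widehat L$ bijectively onto the solutions of the
nonholonomic equations of $(L,D)$.
\end{theorem}

\begin{proof}
Use the frame $(e_A,e^\alpha,\mathbf u,\mathbf v)$ of $\widehat E$, where the
$e^\alpha$ belong to the coframe dual to $(e_a,e_\alpha)$. In the corresponding
fibre coordinates $(y^A,\mu_\alpha,u,v)$, the momenta of $\widehat L$ are
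$(\partial L/\partial y^A,0,1,0)$. Hence the $D^0$-components of brackets do
not contribute to \eqref{free}. Modulo $D^0$, the only non-zero brackets are
\[
[e_A,e_B]=\cC^C_{AB}e_C,\qquad
[e^\alpha,e_B]=-[e_B,e^\alpha]=\delta^\alpha_B\,\mathbf u,\qquad
[\mathbf u,\mathbf v]=-[\mathbf v,\mathbf u]=\mathbf u .
\]
The Euler-Lagrange equations attached to $e^\alpha$, $\mathbf u$ and
$\mathbf v$ therefore read
\[
0=-y^\alpha,\qquad 0=-v,\qquad 0=u,
\]
and the remaining ones are
\[
\dot x^i=\rho^i_Ay^A,\qquad
\frac{\xd}{\xd t}\pd{L}{y^B}
=\cC^C_{AB}\,y^A\pd{L}{y^C}+\sigma^i_B\pd{L}{x^i}+\delta^\alpha_B\,\mu_\alpha .
\]
Since $y^\alpha=0$, the equation for $\dot x$ and the equations with $B=b$ are
the nonholonomic equations. Those with $B=\alpha$ determine $\mu_\alpha(t)$
uniquely and impose nothing else.
\end{proof}

For $D_M=M$, the component $\mu(t)$ is the reaction force. Note that for a
non-integrable distribution $D\subset\sT M$ the algebroid $\ze_P$ is never
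almost Lie, whereas $\widehat E$ always is.

As singular Lagrangians are allowed in the theorem, it also covers some
nonlinear constraints. Let $\phi^1,\dots,\phi^r$ be functions on $U$ which are
homogeneous in the velocities, $y^A\partial\phi^s/\partial y^A=m\phi^s$ with
$m\ne0$. The \emph{Chetaev equations} for a curve $\gamma$ and multipliers
$\nu_s(t)$ are the Euler-Lagrange equations of $L$ with the force
$\nu_s\,\partial\phi^s/\partial y^B$ added to $\dot\xi_B$, together with
$\phi^s\circ\gamma=0$.

\begin{corollary}
The solutions $(\gamma,\nu)$ of the Chetaev equations correspond bijectively to
the solutions of unconstrained Euler-Lagrange equations on an algebroid which
depends neither on $L$ nor on the functions $\phi^s$, and which is quasi-Lie if
$E$ is.
\end{corollary}

\begin{proof}
Choose a linear connection on $E$. On $E'=E\oplus(M\times\R^r)\oplus E^{\oplus r}$
let the bracket of $(X,\nu_s,Z_s)$ and $(X',\nu'_s,Z'_s)$ be
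\[
\big([X,X'],\ \rho(X)\nu'_s-\sigma(X')\nu_s,\
\nabla_{\rho X}Z'_s-\nabla_{\sigma X'}Z_s+\nu_sX'-\nu'_sX\big).
\]
Take the linear constraint $z=0$ and the Lagrangian
$L'(y,\nu,z)=L(y)+z^A_s\,\partial\phi^s/\partial y^A$. Along the constraint the
momenta are $(\partial L/\partial y^A,0,\partial\phi^s/\partial y^A)$. In
\eqref{nh}, the equation attached to $y^B$ acquires the force
$\nu_s\,\partial\phi^s/\partial y^B$, and the one attached to $\nu_s$ is
$0=-y^A\partial\phi^s/\partial y^A=-m\phi^s$. Now apply
Theorem~\ref{universal} to $E'$.
\end{proof}

\section{Quasi-Lie algebroids as nonholonomic reductions}

Every nonholonomic reduction of a Lie algebroid is quasi-Lie. The converse was
proved in \cite[Theorem 4.1]{GLMM} for vanishing anchor, by means of a two-step
nilpotent Lie algebra, and the general characterization was left open. The same
kind of Lie algebra settles it.

\begin{theorem}\label{realization}
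Every quasi-Lie algebroid $D\to M$ is a nonholonomic reduction of the Atiyah
algebroid $E=\sT M\times\mathfrak n$ of a trivial principal bundle, where
$\mathfrak n$ is a nilpotent Lie algebra of step at most two. Moreover, every
Lagrangian $l$ on $D$ extends to a Lagrangian $L$ on $E$ with
$\Lambda^D_L=\Lambda_l$, which is regular, or of mechanical type, if $l$ is.
\end{theorem}

\begin{proof}
Choose an injective bundle map $j\colon D\to M\times\R^m$. Let
$\mathfrak n=\R^m\oplus\bigwedge^2\R^m$, with $[(a,A),(b,B)]=(0,a\wedge b)$.
Sections of $E$ are pairs consisting of a vector field and an
$\mathfrak n$-valued function, and
\[
[(Z,f),(Z',f')]_E=\big([Z,Z'],\,Z(f')-Z'(f)+[f,f']\big).
\]
Embed $D$ in $E$ by $\iota(X)=(\rho X,(jX,0))$. Since $\iota$ preserves the
anchors,
\[
R(X,Y)=[\iota X,\iota Y]_E-\iota[X,Y]_D
\]
is a tensor $R\colon\bigwedge^2D\to E$. Its component in $\bigwedge^2\R^m$ is
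the injective map $\bigwedge^2j$, and this component vanishes on $\iota(D)$. So
the image of $R$ is a subbundle which meets $\iota(D)$ only in zero. Choose a
complement $D^\perp$ of $\iota(D)$ containing it. Then $PR=0$, that is,
$P[\iota X,\iota Y]_E=\iota[X,Y]_D$.

Finally, choose a bundle metric on $D^\perp$ and put
$L(y)=l(Py)+\frac12|y-Py|^2$. Proposition~\ref{basic} applies with
$\eta^\perp=0$.
\end{proof}

The theorem contradicts Example 4.2 of the arXiv version of \cite{GLMM}. The
argument given there uses the equality $\rho(P[X,Y]_E)=\rho([X,Y]_E)$, which is
guaranteed only when the anchor vanishes on $D^\perp$. It therefore excludes
only the projections with this additional property.

\section{Nonholonomic systems of quadric type}

We now ask when the dynamics is generated by a structure on $D$ itself. In this
section $n\ge3$, and the fibres $U_x$ of the domain of $L$ are non-empty and
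connected. We write $\lambda=\lambda_L$, and we view bilinear forms on $E_x$
also as maps $E_x\to E_x^*$.

\begin{definition}\label{quadric}
The Lagrangian $L$ is of \emph{quadric type} if for each $x\in M$ one of the
following holds on all of $U_x\setminus\{0\}$:
\begin{itemize}
\item[(R)] $\lambda(y)=\eta+\varphi(y)\,Gy$;
\item[(K)] $\theta(y)\neq0$ and $\lambda(y)=Gy/\theta(y)+\varphi(y)\,\theta$.
\end{itemize}
Here $G$ is a symmetric bilinear form on $E_x$, $\eta,\theta\in E^*_x$, and
$\varphi$ is a function. It is \emph{radial} if (R) holds with $\eta=0$ for
each $x$.
\end{definition}

Condition (R) says that $L=F(G(y,y))+\eta(y)$ locally in $U_x$, wherever
$Gy\ne0$. Condition (K) says that locally
$L=G(y,y)/(2\theta(y))+F(\theta(y))$. Nothing is assumed about the dependence
of these data on $x$. Lagrangians of mechanical type are radial, and those of
\cite{GMMP} satisfy (R), in both cases with $\varphi=1$.

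\begin{theorem}\label{direct}
Let $L$ be a Lagrangian of quadric type on an algebroid $E$. Let $D$ be a
constraint which meets $U_x$ for each $x\in D_M$ and for which $l$ is regular.
Then the $g_y$-orthogonal complement $D^\perp_x$ of $D_x$ and the covector
$\eta^\perp(x)=\lambda(y)_{|D_x^\perp}$ do not depend on $y\in D_x\cap U$, and
the associated structure $(\ze_P,\cB)$ generates the nonholonomic dynamics. If
$L$ is radial, then $\cB=0$, so the nonholonomic equations are the
Euler-Lagrange equations of $l$ on the algebroid $(D,\ze_P)$.
\end{theorem}

\begin{proof}
Put $W=D_x$. In the cases (R) and (K), respectively, $\lambda(W\cap U)$ lies in
the affine subspace
\[
\eta+G(W),\qquad \{Gw: w\in W,\ \theta(w)=1\}+\R\theta ,
\]
where the point $y=0$ is covered by continuity. This subspace has dimension at
most $k$, and its direction contains $g_y(W)$ for all $y\in W\cap U$. As $l$ is
regular, $g_y(W)$ has dimension $k$, so it equals this direction. Its
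annihilator $D^\perp_x$ is thus independent of $y$, and it is a complement of
$W$ by the regularity of $l$. All points of the affine subspace have the same
restriction to $D^\perp_x$, which is zero in the radial case. Evaluating along
local sections of $D\cap U$ shows that $D^\perp$ and $\eta^\perp$ are smooth,
and Proposition~\ref{basic} applies.
\end{proof}

For the converse we fix $k$. A \emph{local constraint through} $y\in U$ is a
subbundle of rank $k$ which is defined over a neighbourhood of $\tau(y)$ in $M$
and contains $y$. Local constraints are sections of a Grassmann bundle, and we
denote by $J_y$ the manifold of their $1$-jets at $\tau(y)$. We call $D$
\emph{reducible at} $y$ if some skew gyroscopic structure on $D$, defined near
$\tau(y)$, satisfies $\Lambda_l=\Lambda^D_L$ near $y$. We call it
\emph{strictly reducible at} $y$ if one can take $\cB=0$.

Let $T_y$ be the third fibre derivative of $L$ at $y$, and let $p=g_yy$. The
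covector $p$ is the fibre derivative of the energy
$\cE=\langle\lambda(y),y\rangle-L$.

\begin{theorem}\label{main}
Let $L$ be a regular Lagrangian on a quasi-Lie algebroid $E$ of rank $n$. Let
$2\le k\le n-1$, and assume that $\rank\rho\ge k-1$ everywhere, which is
automatic for $E=\sT M$. The following are equivalent:
\begin{itemize}
\item[(a)] $L$ is of quadric type;
\item[(b)] for each non-zero $y\in U$, every local constraint through $y$ for
which $l$ is regular at $y$ is reducible at $y$;
\item[(c)] for each non-zero $y\in U$, the jets of the local constraints
reducible at $y$ form a subset of $J_y$ with non-empty interior;
\item[(d)] for each non-zero $y\in U$ there are numbers $\sfa,\sfb$ such that
\begin{equation}\label{identity}
T_{ABC}=\sfa\,(p_Ag_{BC}+p_Bg_{AC}+p_Cg_{AB})+\sfb\,p_Ap_Bp_C .
\end{equation}
\end{itemize}
Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} remain equivalent if `of quadric
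type' is replaced by `radial' and `reducible' by `strictly reducible'.
\end{theorem}

We need three lemmas. The first one will eliminate the unknown bracket on $D$.

\begin{lemma}\label{eigen}
Let $W$ be a vector space of dimension at least $2$, let
$\Phi\colon W^*\to\End(\bigwedge^2W)$ be an affine map, and let $f$ be a smooth
function on an open ball in $W^*$. Suppose that for each $\xi$ in the ball
there is a non-zero $w(\xi)\in W$ with
\[
\Phi(\xi)\big(w(\xi)\wedge z\big)=f(\xi)\,w(\xi)\wedge z
\qquad\text{for all } z\in W.
\]
Then $f$ is affine. If $\Phi$ is linear, then so is $f$.
\end{lemma}

\begin{proof}
Let $\Phi_1$ be the linear part of $\Phi$, and let $\xi_t=\xi+t\zeta$ be a
segment in the ball. For $s<t$ there is a non-zero bivector divisible by both
$w(\xi_s)$ and $w(\xi_t)$. Indeed, we can take their product if they are
independent, and any non-zero $w(\xi_s)\wedge z$ otherwise. It is an
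eigenvector of both $\Phi(\xi_s)$ and $\Phi(\xi_t)$. Subtracting, we see that
\[
\frac{f(\xi_t)-f(\xi_s)}{t-s}
\]
is an eigenvalue of $\Phi_1(\zeta)$. This quotient is continuous on the
connected set $\{s<t\}$ and takes finitely many values, so it is constant.
Hence $f$ is affine on each segment, and therefore affine. The polynomial
$\det(\Phi(\xi)-f(\xi)I)$ vanishes on the ball, hence on $W^*$. If $\Phi(0)=0$,
this gives $f(0)=0$.
\end{proof}

The other two lemmas concern a single fibre $V=E_x$, on which $L$ is regular.
For a subspace $S\subset V$ with $\dim S\le k$, let $\Gr_S$ be the connected
manifold of $k$-dimensional subspaces containing $S$, and write
$\Gr_y=\Gr_{\R y}$. Since $k<n$, the subspaces containing a given $v\notin S$
form a nowhere dense subset of $\Gr_S$. Consequently,
\begin{equation}\label{inter}
\bigcap_{W\in\cO}W=S\qquad\text{for every non-empty open set }\cO\subset\Gr_S .
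\end{equation}

\begin{lemma}\label{flat}
Let $y\in U_x\setminus\{0\}$ and $2\le k\le n-1$. Suppose that, for all $W$ in
a non-empty open set $\cO\subset\Gr_y$, the map $\lambda$ sends a neighbourhood
of $y$ in $W$ into a $k$-dimensional affine subspace of $V^*$. Then
\eqref{identity} holds at $y$. If these subspaces are linear, then also
$\lambda(y)\in\R p$.
\end{lemma}

\begin{proof}
Write $g=g_y$. The affine subspace attached to $W$ must be $\lambda(y)+g(W)$.
If it is always linear, then $g^{-1}\lambda(y)$ lies in every $W\in\cO$, and
the last claim follows from \eqref{inter}.

Define $\Gamma\colon V\times V\to V$ by $g(\Gamma(u,v),w)=T_y(u,v,w)$.
Differentiating $\lambda$ twice along $W\in\cO$, we get $\Gamma(w,w)\in W$ for
$w\in W$. If $w\notin\R y$ lies in some $W\in\cO$, then \eqref{inter} with
$S=\spn\{y,w\}$ gives $\Gamma(w,w)\in S$. Such vectors $w$ fill a non-empty
open set, so the polynomial identity
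\[
y\wedge w\wedge\Gamma(w,w)=0
\]
holds on $V$. In a basis whose last vector is $y$, it says that
$w^A\Gamma^B(w,w)=w^B\Gamma^A(w,w)$ for $A,B\le n-1$. Since $n-1\geq2$, the
polynomial $\Gamma^1(w,w)$ is divisible by $w^1$. Hence there is a linear form
$\ell$ with $\Gamma^A(w,w)=2\ell(w)w^A$ for all $A\le n-1$. By polarization,
\[
\Gamma(u,v)=\ell(u)v+\ell(v)u+h(u,v)y
\]
with a symmetric bilinear form $h$. Subtracting from $T_y(u,v,w)$ the symmetric
tensor $\ell(u)g(v,w)+\ell(v)g(u,w)+\ell(w)g(u,v)$, we find that
\[
\Sigma(u,v,w)=h(u,v)\,p(w)-g(u,v)\,\ell(w)
\]
is totally symmetric.

Note that $p\neq0$. If $\ell$ and $p$ were independent, then a non-zero
$w\in\ker\ell\cap\ker p$ would satisfy
\[
0=\Sigma(u,v,w)=\Sigma(w,v,u)=h(w,v)\,p(u)-g(w,v)\,\ell(u)
\]
for all $u,v$. This gives $gw=0$, which is impossible. So $\ell=\sfa p$. The
symmetric tensor $\Sigma=(h-\sfa g)\otimes p$ then vanishes whenever one of its
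arguments lies in $\ker p$, so $\Sigma=\sfb\,p\otimes p\otimes p$.
\end{proof}

\begin{lemma}\label{integration}
If \eqref{identity} holds on $U_x\setminus\{0\}$, then {\rm(R)} or {\rm(K)}
holds there. If in addition $\lambda(y)\in\R p$ at every point of
$U_x\setminus\{0\}$, then {\rm(R)} holds with $\eta=0$.
\end{lemma}

\begin{proof}
We work with differential forms on the connected set $U_x\setminus\{0\}$. Since
$n\ge3$ and $g$ is non-degenerate, the following hold at each point:
\begin{itemize}
\item[(i)] there are $v,w\in\ker p$ with $g(v,w)\ne0$;
\item[(ii)] a covector $\omega$ with $\omega\wedge gv=0$ for all $v\in\ker p$
is zero.
\end{itemize}
By (i), the two tensors on the right of \eqref{identity} are independent, so
$\sfa$ and $\sfb$ are smooth functions. Put
\[
s=p(y),\qquad \kappa=1+\sfa s,\qquad \nu=2\sfa+\sfb s,\qquad
m_{AB}=p_A\,\xd\lambda_B+p_B\,\xd\lambda_A .
\]
We have $\xd\lambda_A=g_{AB}\,\xd y^B$, $\xd\cE=p_A\,\xd y^A$ and
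$p_A=g_{AB}y^B$, so \eqref{identity} gives
\begin{align}
\xd g_{AB}&=\sfa\,m_{AB}+(\sfa g_{AB}+\sfb p_Ap_B)\,\xd\cE,\label{dg}\\
\xd p_A&=\kappa\,\xd\lambda_A+\nu p_A\,\xd\cE.\label{dp}
\end{align}
The exterior derivative of \eqref{dp} is
\[
0=(\xd\kappa-\nu\kappa\,\xd\cE)\wedge\xd\lambda_A+p_A\,\xd\nu\wedge\xd\cE .
\]
Contracting with $v\in\ker p$, and using (ii) and then \eqref{dp}, we obtain
\begin{equation}\label{dkappa}
\xd\kappa=\nu\kappa\,\xd\cE,\qquad
\xd(\kappa\lambda_A-p_A)=\nu\,(\kappa\lambda_A-p_A)\,\xd\cE .
\end{equation}

Next, \eqref{dp} implies $\xd m_{AB}=\nu\,\xd\cE\wedge m_{AB}$ and
$\xd(p_Ap_B)=\kappa m_{AB}+2\nu p_Ap_B\,\xd\cE$. As
$\sfa^2+\sfb\kappa-\sfa\nu=\sfb-\sfa^2$, the exterior derivative of \eqref{dg}
is
\[
0=\big(\xd\sfa-(\sfb-\sfa^2)\,\xd\cE\big)\wedge m_{AB}
+(g_{AB}\,\xd\sfa+p_Ap_B\,\xd\sfb)\wedge\xd\cE .
\]
Contraction with $v^Aw^B$, for $v,w$ as in (i), gives
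$\xd\sfa\wedge\xd\cE=0$. Contraction with $v^Aw^B$, for $p(v)=0$ and $p(w)=1$,
then gives $\xd\sfa=(\sfb-\sfa^2)\,\xd\cE$ by (ii). Consider now
\[
Q=\kappa g-\sfa\,p\otimes p,\qquad\text{for which}\qquad Qy=p .
\]
In $\xd Q_{AB}$ the terms with $m_{AB}$ cancel, and there remains
\begin{equation}\label{dQ}
\begin{split}
\xd Q_{AB}&=\big((\nu+\sfa)\kappa g_{AB}
+(\kappa\sfb-\sfb+\sfa^2-2\sfa\nu)\,p_Ap_B\big)\,\xd\cE\\
&=(\nu+\sfa)\,Q_{AB}\,\xd\cE .
\end{split}
\end{equation}

If a vector-valued function $Z$ on a connected manifold satisfies
$\xd Z=Z\,\omega$ for a scalar $1$-form $\omega$, then integration along paths
shows that $Z$ is a positive function times a constant vector. By
\eqref{dkappa} and \eqref{dQ}, there are thus positive functions $\psi,\chi$
and constant $\kappa_0,\zeta,G$ with
\[
\kappa=\psi\kappa_0,\qquad \kappa\lambda-p=\psi\zeta,\qquad Q=\chi G .
\]

Suppose that $\kappa_0\ne0$, and put $\eta=\zeta/\kappa_0$. Then
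\[
\lambda=\eta+p/\kappa=\eta+(\chi/\kappa)\,Gy,
\]
which is (R). The form $G$ is non-degenerate, because $\lambda$ is an open map.
If $\lambda\in\R p$ everywhere, then $\eta\in\R\,Gy$ for an open set of $y$, so
$\eta=0$.

Suppose that $\kappa_0=0$, and put $\theta=-\zeta$. Then $p=\psi\theta$, so
$\lambda\in\R p$ cannot hold everywhere, again because $\lambda$ is open. From
$\sfa s=-1$ we get $\theta(y)\ne0$ and $\sfa\,\xd\cE=-\theta/\theta(y)$. By
\eqref{dg},
\[
G_0(v,w)=\theta(y)\,g_y(v,w),\qquad v,w\in\ker\theta,
\]
does not depend on $y$. Fix $e$ with $\theta(e)=1$. For $v\in\ker\theta$, the
function
\[
y\longmapsto\langle\lambda(y),v\rangle-\frac{G_0(y-\theta(y)e,\,v)}{\theta(y)}
\]
has zero derivative along $\ker\theta$. Its derivative along $y$ is $p(v)=0$.
So it is a constant $\eta_0(v)$, which is linear in $v$. Extend $G_0$ to a
symmetric form $G$ on $V$ by $G(e,v)=\eta_0(v)$ and $G(e,e)=0$. Then
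$\lambda(y)-Gy/\theta(y)$ vanishes on $\ker\theta$, which is (K).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We treat both versions together. The implication (a)$\Rightarrow$(b) is
Theorem~\ref{direct}, applied to a small neighbourhood of $y$.

Fix a non-zero $y\in U_x$ and put $V=E_x$. Call $W\in\Gr_y$ \emph{generic} if
$g_y$ is non-degenerate on $W$ and $\dim\rho(W)\ge k-1$. The first condition
holds for some $W$, because $y$ lies in a non-degenerate line or plane, which
can be enlarged by mutually orthogonal non-null vectors. The second holds for
some $W$ by the assumption on $\rho$. Each of them therefore fails only on a
proper algebraic subset, and the generic subspaces form an open dense subset of
$\Gr_y$. In particular, (b)$\Rightarrow$(c).

Assume (c). Let $\mathcal J\subset J_y$ be a non-empty open set of jets of
constraints reducible at $y$. Let $\cO\subset\Gr_y$ be the set of generic
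subspaces in the image of $\mathcal J$; it is open and non-empty. Fix
$W\in\cO$. We will verify the hypothesis of Lemma~\ref{flat}.

For $w\in W$ near $y$ put $\xi(w)=\lambda(w)_{|W}$. Let $\cR$ be the set of
those $c\in\Hom(\bigwedge^2W,V)$ for which there are
$c'\in\Hom(\bigwedge^2W,W)$ and $\cB\in\bigwedge^2W^*$ such that
\begin{equation}\label{R}
\langle\lambda(w),c(w\wedge z)\rangle
=\langle\xi(w),c'(w\wedge z)\rangle+\cB(w\wedge z)
\end{equation}
for all $z\in W$ and all $w\in W$ near $y$. In the strict version we require
$\cB=0$. Clearly $\cR$ is a linear subspace containing $\Hom(\bigwedge^2W,W)$.

A local constraint $D$ with $D_x=W$, together with a frame $(e_a)$, defines a
map $c_D$ by $c_D(e_a\wedge e_b)=[e_a,e_b](x)$. Modulo
$\Hom(\bigwedge^2W,W)$, it depends only on the $1$-jet of $D$. Suppose that $D$
is reducible at $y$, and compare the two Tulczyjew differentials at points of
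$W$. The components $\dot x^i$ show that the left anchors agree on $W$. By
skew-symmetry the right anchors agree as well. The terms with
$\partial l/\partial x^i$ thus cancel, and the components $\dot\xi_b$ give
\eqref{R} for $c_D$. Hence $c_D\in\cR$ for every $D$ with $D_x=W$ whose jet
lies in $\mathcal J$.

Take one such $D$. Choose $\mu\in W^*$, a local section $\tilde v$ of $E$ with
value $v$ at $x$, and a function $h$ with $h(x)=0$. Replace $e_a$ by
$e_a+h\mu_a\tilde v$. If $\xd h(x)$ is small, the jet stays in $\mathcal J$. By
\eqref{leibniz}, $c_D$ changes by
\[
\big((\rho^*\xd h)_{|W}\wedge\mu\big)\otimes v,
\]
so this tensor belongs to $\cR$. The covectors $(\rho^*\xd h)_{|W}$ span a
subspace of codimension at most one in $W^*$, and so their products with $W^*$
span $\bigwedge^2W^*$. We conclude that $\cR=\Hom(\bigwedge^2W,V)$.

Since $W$ is generic, the map $w\mapsto\xi(w)$ has a local inverse
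$w(\xi)\ne0$ on a ball around $\xi(y)$. Fix $v\in V$ and put
$f(\xi)=\langle\lambda(w(\xi)),v\rangle$. Apply \eqref{R} to
$c=\omega^I\otimes v$, where $(\omega^I)$ is a basis of $\bigwedge^2W^*$. On a
smaller ball we get
\[
f(\xi)\,\omega^I\big(w(\xi)\wedge z\big)
=\big\langle\xi,c'^I\big(w(\xi)\wedge z\big)\big\rangle
+\cB^I\big(w(\xi)\wedge z\big).
\]
This is the hypothesis of Lemma~\ref{eigen}, for the map $\Phi$ defined by
$\omega^I\circ\Phi(\xi)=\xi\circ c'^I+\cB^I$. So $f$ is affine, and it is
linear in the strict version. Letting $v$ run over a basis of $V$, we find that
$\xi\mapsto\lambda(w(\xi))$ is affine, respectively linear, near $\xi(y)$.

Lemma~\ref{flat} now gives (d), together with $\lambda(y)\in\R p$ in the strict
version. Finally, Lemma~\ref{integration} gives (a) in both versions.
\end{proof}

The proof of (c)$\Rightarrow$(d) used only one point. So if \eqref{identity}
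fails at $y$, then the constraints through $y$ whose jets lie in a certain dense
subset of $J_y$ are all irreducible at $y$. The identity is easy to test. For
example, the energy of a Finsler metric satisfies $T_y(y,\cdot,\cdot)=0$ and
$p(y)>0$, so \eqref{identity} forces $\sfa=\sfb=0$, and the metric must be
Riemannian.

Skew-symmetry was used to identify the right anchor and to apply
Lemma~\ref{eigen}. One might hope that general algebroids on $D$, whose right
anchor is free, accommodate more Lagrangians. In the convex case they do not.

\begin{theorem}\label{general}
Let $L\colon\sT M\to\R$ have positive definite fibre Hessian and be superlinear
on each fibre, and let $2\le k\le\dim M-1$. The following are equivalent:
\begin{itemize}
\item[(a)] $L(y)=F\big(\tau(y),G(y,y)\big)$ for a Riemannian metric $G$ and a
function $F$ on $M\times[0,\infty)$;
\item[(b)] every distribution $D$ of rank $k$ defined near a point $x\in M$
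carries, over some neighbourhood of $x$, an algebroid structure,
skew-symmetric or not, for which $\Lambda_l=\Lambda_L^D$.
\end{itemize}
\end{theorem}

\begin{proof}
A Lagrangian as in (a) is radial, so (a)$\Rightarrow$(b) follows from
Theorem~\ref{direct}. Assume (b), and fix a $k$-dimensional subspace
$W\subset\sT_xM$. Choose coordinates $(x^i)=(x^a,x^\alpha)$ centred at $x$ in
which $W=\spn\{\partial_a\}$. On $W$ we have the functions $y^a$,
$\xi_a=\partial L/\partial\dot x^a$,
$f_\alpha=\partial L/\partial\dot x^\alpha$ and $L_i=\partial L/\partial x^i$.

For arbitrary constants $S^\alpha_{ia}$, let $D$ be spanned by
$e_a=\partial_a+S^\alpha_{ia}x^i\partial_\alpha$. Over $x$ we have
\[
[e_a,e_b]=(S^\alpha_{ab}-S^\alpha_{ba})\,\partial_\alpha,\qquad
\pd{l}{x^i}=L_i+S^\alpha_{ia}\,y^af_\alpha .
\]
Let $\mathcal F$ be the quotient of the real vector space $C^\infty(W)$ by the
span of the functions $y^a\xi_c$. Let $K^a_\alpha\in\mathcal F$ be the class of
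$y^af_\alpha$, and let $\pi$ be a linear projection of $\mathcal F$ onto the
span of all $K^a_\alpha$. Compare the components $\dot\xi_b$ of $\Lambda_l$ and
$\Lambda^D_L$ in $\mathcal F$, and apply $\pi$. Whatever the bracket and the
right anchor on $D$ may be, we get for each $b$
\begin{equation}\label{span}
(S^\alpha_{ab}-S^\alpha_{ba})K^a_\alpha\ \in\
\spn\big\{\pi[L_i]+S^\alpha_{ia}K^a_\alpha:\ i=1,\dots,n\big\}.
\end{equation}

We can choose $S$ so that all the vectors on the right vanish. For this $S$ the
left-hand side vanishes too. Now fix an index $\alpha$, and put
$K(\mu)=\mu_aK^a_\alpha$ for $\mu\in W^*$. Given $\zeta,\mu\in W^*$, add
$\zeta_c\mu_a$ to the entries $S^\alpha_{ca}$ and keep the other entries of
$S$. Then \eqref{span} yields
\[
\mu_bK(\zeta)-\zeta_bK(\mu)\in\R K(\mu).
\]
So $K(\zeta)\in\R K(\mu)$ for all $\zeta$ and all $\mu\ne0$. In particular, $K$
has rank at most one. As $k\ge2$, we can take $\mu\neq0$ in its kernel, and we
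get $K=0$. This means that
\begin{equation}\label{banach}
f_\alpha(y)\,y=\Phi\big(\xi(y)\big)\,y,\qquad y\in W,
\end{equation}
for a linear map $\Phi\colon W^*\to\End(W)$ (compare
\cite[Proposition 2.4]{IMN}).

By convexity and superlinearity, $y\mapsto\xi(y)$ is a diffeomorphism of $W$
onto $W^*$, so we may regard $f_\alpha$ as a smooth function $f$ on $W^*$. By
\eqref{banach}, and by continuity at the point $y=0$, the number $f(\xi)$ is an
eigenvalue of $\Phi(\xi)$ for every $\xi$. Thus $f(0)=0$. For $t>0$ the
quotient $f(t\xi)/t$ is an eigenvalue of $\Phi(\xi)$ which depends continuously
on $t$, so it is constant. Letting $t\to0$, we get $f(\xi)=\xd f_0(\xi)$. All
the $f_\alpha$ are therefore linear in $\xi$, and $\lambda(W)$ is a
$k$-dimensional linear subspace.

As $W$ was arbitrary, Lemmas \ref{flat} and \ref{integration} show that
$\lambda(y)\wedge Gy=0$ on $\sT_xM$ for some non-degenerate $G$. The terms of
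second order at $y=0$ give $g_0y\wedge Gy=0$, so $G$ is proportional to the
Hessian $g_0$ of $L$ at $0\in\sT_xM$. Hence $L$ is constant on the spheres of
the Riemannian metric $g_0$, which is (a).
\end{proof}

\section{Examples}

\begin{example}[A relativistic nonholonomic particle]
On $\sT\R^3$ consider
\[
L=-\sqrt{1-|\dot q|^2}+\langle A(q),\dot q\rangle-\cV(q),\qquad |\dot q|<1,
\]
with the constraint $\dot q_3=q_2\dot q_1$. This Lagrangian satisfies (R) with
the Euclidean metric $G$ and $\eta=A$. The constraint is spanned by
$e_1=\partial_1+q_2\partial_3$ and $e_2=\partial_2$, and $D^\perp$ is spanned
by $e_3=\partial_3-q_2\partial_1$. With $N=1+q_2^2$ we have
$[e_1,e_2]=-(q_2e_1+e_3)/N$, so Theorem~\ref{direct} gives
\[
P[e_1,e_2]=-\frac{q_2}{N}\,e_1,\qquad
\cB(e_1,e_2)=-\frac{\langle A,e_3\rangle}{N}.
\]
For $A=0$ this is a quasi-Lie algebroid. If also $\cV=0$, then
$l=-\sqrt{1-N(y^1)^2-(y^2)^2}$, and the equations for the momenta are
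\[
\dot\xi_1=\frac{q_2\dot q_2}{N}\,\xi_1,\qquad \dot\xi_2=0 .
\]
Thus $\xi_1/\sqrt N$ and $\xi_2$ are first integrals.
\end{example}

\begin{example}[Moving constraints]
The family (K) also has a mechanical meaning. Let
$\frac12 h(\dot q,\dot q)+\langle A,\dot q\rangle-\cV$ be a Lagrangian on
$\sT Q$, with a Riemannian metric $h$, and let $\dot q\in Z+\Delta$ be an
affine constraint. All the data may depend on time. On $M=\R\times Q$ the
homogeneous Lagrangian
\[
L=\frac{h(\dot q,\dot q)+2\langle A,\dot q\rangle\,\dot t-2\cV\,\dot t^2}
{2\,\dot t},\qquad \dot t>0,
\]
satisfies (K) with $\theta=\xd t$, and the constraint becomes
$D=\R(\partial_t+Z)\oplus\Delta$. Proposition~\ref{basic} applies with
$D^\perp$ the $h$-orthogonal complement of $\Delta$ in $\sT Q$ and
$\eta^\perp=(hZ+A)_{|D^\perp}$. Such systems are well known (see \cite{IMMS}).
Adding $F(\dot t)$ with $F''\neq0$ makes $L$ regular and does not change the
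structure $(\ze_P,\cB)$.
\end{example}

\begin{example}[A bracket which is not a projection]
Let $E$ be the Lie algebra with basis $e_1,\dots,e_4$ whose only non-trivial
bracket is $[e_1,e_2]=e_4$. Take the constraint $y^4=0$ and
\[
L=e^s+\tfrac12(y^3)^2+e^sy^3y^4+(y^4)^2,\qquad
s=\tfrac12\big((y^1)^2+(y^2)^2\big).
\]
On $D$ we have $\xi=(e^sy^1,e^sy^2,y^3)$ and $\partial L/\partial y^4=e^sy^3$.
The last function is not affine in $\xi$, so no structure of the form
$(\ze_P,\cB)$ with $\cB$ skew generates the dynamics. However, \eqref{nh} reads
\[
\dot\xi_1=-y^3\xi_2,\qquad \dot\xi_2=y^3\xi_1,\qquad \dot\xi_3=0 .
\]
This is the Tulczyjew differential of $l$ for the skew bracket
$[e_3,e_1]'=-e_2$, $[e_3,e_2]'=e_1$, $[e_1,e_2]'=0$. So for a single constraint,
reducibility is a strictly weaker property than the existence of a suitable
projection.
\end{example}

\begin{example}[An irreducible Suslov problem]
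Let $E=\mathfrak{so}(3)$ with its standard basis, let $D=\spn\{e_1,e_2\}$, and
let
\[
L=\tfrac12|y|^2+\chi(y/\delta)\,y^1y^2y^3 ,
\]
where $\chi$ has compact support and equals $1$ near $0$. For small $\delta>0$
the Hessian of $L$ is positive definite everywhere. Near the origin the
nonholonomic equations are
\begin{equation}\label{suslov}
\dot y^1=-(y^1y^2)\,y^2,\qquad \dot y^2=(y^1y^2)\,y^1 .
\end{equation}
We claim that no skew gyroscopic structure on $D$, together with \emph{any}
Lagrangian $l'$ on $D$, regular or not, has the same solutions.

Suppose otherwise. Let $[e_1,e_2]'=c^1e_1+c^2e_2$, and put
$\xi_a=\partial l'/\partial y^a$ and $u=c^a\xi_a+\cB_{12}$. The Euler-Lagrange
equations are $\dot\xi_1=-y^2u$ and $\dot\xi_2=y^1u$, whence
\[
\dot u=(c^2y^1-c^1y^2)\,u .
\]
A constant curve $y\neq0$ is a solution if and only if $u(y)=0$. By
\eqref{suslov}, on a small circle around the origin $u$ therefore vanishes
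exactly at the four points on the axes, and the four open arcs between them are
trajectories. By Rolle's theorem, each arc contains a point at which
$\dot u=0$. So the linear function $c^2y^1-c^1y^2$ has a zero in each open
quadrant, and $c^1=c^2=0$. But then $u$ is constant, a contradiction.

Theorem~\ref{universal} does describe this system, as an unconstrained one on a
quasi-Lie algebra of dimension six.
\end{example}

\begin{thebibliography}{99}

\bibitem{GMMP} L.~C.~Garc\'{\i}a-Naranjo, J.~C.~Marrero, D.~Mart\'{\i}n de Diego
and P.~E.~Petit Vald\'es, \emph{Almost-Poisson brackets for nonholonomic systems
with gyroscopic terms and Hamiltonisation}, arXiv:2309.11597.

\bibitem{GBMS} K.~Grabowska, M.~Borczy\'nska, J.~Majsak and T.~Sobczak,
\emph{Dirac structures in nonholonomic mechanics}, arXiv:2504.18853.

\bibitem{GG1} K.~Grabowska and J.~Grabowski, \emph{Variational calculus with
constraints on general algebroids}, J. Phys. A \textbf{41} (2008), 175204.

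\bibitem{GG2} K.~Grabowska and J.~Grabowski, \emph{Dirac algebroids in
Lagrangian and Hamiltonian mechanics}, J. Geom. Phys. \textbf{61} (2011),
2233--2253.

\bibitem{GGU} K.~Grabowska, J.~Grabowski and P.~Urba\'nski, \emph{Geometrical
mechanics on algebroids}, Int. J. Geom. Methods Mod. Phys. \textbf{3} (2006),
559--575.

\bibitem{GLMM} J.~Grabowski, M.~de Le\'on, J.~C.~Marrero and
D.~Mart\'{\i}n de Diego, \emph{Nonholonomic constraints: a new viewpoint},
J. Math. Phys. \textbf{50} (2009), 013520. Statements are numbered as in
arXiv:0806.1117.

\bibitem{GU} J.~Grabowski and P.~Urba\'nski, \emph{Algebroids -- general
differential calculi on vector bundles}, J. Geom. Phys. \textbf{31} (1999),
111--141.

\bibitem{IMMS} D.~Iglesias, J.~C.~Marrero, D.~Mart\'{\i}n de Diego and D.~Sosa,
\emph{A general framework for nonholonomic mechanics: nonholonomic systems on
Lie affgebroids}, arXiv:0705.0278.

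\bibitem{IMN} S.~Ivanov, D.~Mamaev and A.~Nordskova, \emph{Banach's isometric
subspace problem in dimension four}, arXiv:2204.00936.

\bibitem{Ka} S.~Kakutani, \emph{Some characterizations of Euclidean space},
Japan. J. Math. \textbf{16} (1939), 93--97.

\bibitem{LMM} M.~de Le\'on, J.~C.~Marrero and D.~Mart\'{\i}n de Diego,
\emph{Linear almost Poisson structures and Hamilton-Jacobi equation.
Applications to nonholonomic mechanics}, J. Geom. Mech. \textbf{2} (2010),
159--198.

\bibitem{LY} X.~Lu and K.~Yang, \emph{A solution to Banach's isometric
conjecture}, arXiv:2608.13536.

\bibitem{MH} M.~Matsumoto and S.~H\=oj\=o, \emph{A conclusive theorem on
$C$-reducible Finsler spaces}, Tensor (N.S.) \textbf{32} (1978), 225--230.

\bibitem{SM} A.~J.~van der Schaft and B.~M.~Maschke, \emph{On the Hamiltonian
formulation of nonholonomic mechanical systems}, Rep. Math. Phys. \textbf{34}
(1994), 225--233.

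\end{thebibliography}

\end{document}
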